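# High-order n:m synchronization of nonlinearly coupled Stuart-Landau oscillators: global locking and a golden-ratio threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two quadratically coupled Stuart-Landau oscillators are known to have 1:2 synchronized periodic orbits even when their natural frequencies are not in that ratio. We prove that, for any natural frequencies and sufficiently strong coupling, almost every solution converges to one of two such orbits. We also extend the mechanism to every ratio $n:m$ with $m>n$. A strong resonant coupling locks all initial conditions outside a thin layer, whose measure vanishes at zero detuning and in the strong-coupling limit. The form of the locking is decided by the golden ratio $\varphi$. If $m/n<\varphi^2$, the oscillators settle on one of two periodic orbits with constant amplitudes. If $m/n>\varphi^2$, these orbits are unstable, and the oscillators settle on one of two phase-locked tori with modulated amplitudes.

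## 1 Introduction

Two self-sustained oscillators are $n:m$ synchronized when the combination $n\theta_2-m\theta_1$ of their phases stays bounded [1]. For weak coupling this occurs in narrow tongues around the matching ratio of natural frequencies, which can be computed by phase reduction [1,2]. For strong coupling the amplitudes take part in the dynamics, and even the 1:1 problem has many regimes [3].

Thomas, Karthiga and Senthilvelan [4] found that a quadratic coupling can select the frequency ratio by itself. They showed that every stationary oscillation of the pair has the ratio 1:2, whatever the natural frequencies. They examined stability for three choices of frequencies and observed coexisting clockwise and anticlockwise states. Quantum and driven versions are studied in [5,6].

The same equations are a special case of the normal forms for the 1:2 mode interaction [7,8] and the resonant double Hopf bifurcation [9,10], whose bifurcations are well studied. In particular, Ref. [7] treats the 1:2 problem without detuning by averaging about an integrable limit, an idea that we use. General resonances are analysed in [11], near the bifurcation point, where high-order resonant terms are small compared with the nonlinear damping. To our knowledge, none of these works proves that a strong coupling imposes its ratio on typical initial conditions at arbitrary detuning.

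In this article we prove this for the model of [4], for almost every initial condition. For every other ratio $n:m$ we prove it outside a thin layer and identify the attractors. Symmetry alone turns out not to guarantee a stable stationary oscillation. At strong coupling one exists exactly when $m^2-3mn+n^2<0$. This includes 1:2, 2:3 and 2:5, and excludes 1:3, 1:4 and 3:8. All arguments are analytical.

Section 2 introduces the model. Section 3 treats a general ratio, with the two sides of the threshold as separate cases. Section 4 proves almost-everywhere convergence for the ratio 1:2, and Sec. 5 concludes.

## 2 Model

For coprime integers $m>n\ge1$ and $\zeta>0$, consider

$$
\begin{aligned}
\dot\alpha&=(\gamma_1-\gamma_2|\alpha|^2)\alpha-i\omega_1\alpha-im\zeta\,\bar\alpha^{m-1}\beta^n,\\
\dot\beta&=(\gamma_1-\gamma_2|\beta|^2)\beta-i\omega_2\beta-in\zeta\,\alpha^m\bar\beta^{n-1},
\end{aligned}\tag{1}
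$$

with $\gamma_1,\gamma_2>0$. The coupling comes from the Hamiltonian $\zeta(\bar\alpha^m\beta^n+\text{c.c.})$, and $(n,m)=(1,2)$ is the model of [4]. The equations are invariant under $(\alpha,\beta)\to(\alpha e^{in\psi},\beta e^{im\psi})$.

We measure time in units of $1/\gamma_1$ and amplitudes in units of $\sqrt{\gamma_1/\gamma_2}$, and rescale $\zeta$ and $\omega_j$ accordingly. Thus $\gamma_1=\gamma_2=1$ from now on. We write

$$\Delta=n\omega_2-m\omega_1,\qquad \epsilon=\frac1\zeta,\qquad d=\frac{\Delta}{2m\zeta}.$$

## 3 Dynamics of the system

### 3.1 Stationary periodic orbits and the main result

Put $\alpha=\sqrt a\,e^{i\theta_1}$, $\beta=\sqrt b\,e^{i\theta_2}$, $\delta=n\theta_2-m\theta_1$ and $X+iY=\bar\alpha^m\beta^n$. Then

$$
\begin{aligned}
\dot a&=2a(1-a)+2m\zeta Y, &\dot\theta_1&=-\omega_1-m\zeta X/a,\\
\dot b&=2b(1-b)-2n\zeta Y, &\dot\theta_2&=-\omega_2-n\zeta X/b .
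\end{aligned}\tag{2}
$$

The coupling conserves $N=na+mb$. Let $s=na/N$, and define

$$p=\frac m{m+n},\qquad q=1-p,\qquad \lambda=\frac{m+n}2,\qquad \Gamma=2mn\,n^{-m/2}m^{-n/2}N^{\lambda-1},$$

$$g=s^{m/2}(1-s)^{n/2},\quad f=s(1-s)(q-s),\quad P=(s-p)(s-q),\quad Q=\frac{s^2}n+\frac{(1-s)^2}m .$$

Equation (2) reduces to

$$
\dot N=2N(1-NQ),\qquad
\dot s=\zeta\Gamma g\sin\delta+\frac{4\lambda}{mn}Nf,\qquad
\dot\delta=\zeta\Gamma g_s\cos\delta-\Delta, \tag{3}
$$

where subscripts denote derivatives. Note that $fg_s/g=\lambda P$.

Fix $R\ge m+n+1$. Since $1/(m+n)\le Q\le1/n$, every nonzero solution enters the region $1/R\le N\le R$ and stays there.

With $\sigma=m(1-a)+n(1-b)$ we have $\dot X=\sigma X+\Delta Y$. Hence $H=X-da$ obeys

$$\dot H=\sigma H+da(\sigma-2+2a).\tag{4}$$

We call an equilibrium of (3) with $ab>0$ a *stationary state*. It has constant amplitudes and $n\dot\theta_2=m\dot\theta_1$. A periodic orbit of (3) with bounded $\delta$ is a *modulated state*, and corresponds to an $n:m$ synchronized two-torus of (1). Stability and convergence always refer to (3), that is, they are taken modulo the rotational symmetry.

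**Theorem 1.** *There are positive constants $\zeta_0,c,C$, depending only on $m,n,R$, such that the following holds for $\zeta\ge\zeta_0$ and $|\Delta|\le c\zeta$. There are two stationary states $S_\pm$, with $\pm X>0$, which satisfy*

$$a\to\frac{m^2}{m^2-mn+n^2},\qquad b\to\frac{n^2}{m^2-mn+n^2},\qquad\cos\delta\to\pm1\tag{5}$$

*as $\epsilon,d\to0$. Consider any solution with*

$$1/R\le N(0)\le R,\qquad \pm X(0)>C|\Delta|/\zeta .$$

*It has $\pm\cos\delta>0$ for all $t\ge0$, and is therefore $n:m$ synchronized. Moreover, with $\varphi^2=(3+\sqrt5)/2$:*

1. *If $m/n<\varphi^2$, then $S_\pm$ is exponentially stable and the solution converges to it.*
2. *If $m/n>\varphi^2$, then $S_\pm$ is a saddle with a one-dimensional stable manifold. There is an exponentially stable modulated state $\mathcal T_\pm$, to which the solution converges unless it lies on that manifold. The depth of the modulation has a nonzero limit as $\epsilon,d\to0$.*

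The measure of the excluded layer $\{N\le R,\ |X|\le C|\Delta|/\zeta\}$ tends to zero with $|\Delta|/\zeta$. For $\Delta=0$, nonzero $X$ stays nonzero, so the theorem describes almost every solution in $\mathbb C^2$.

The substitution $(\delta,\Delta)\to(\pi-\delta,-\Delta)$ preserves (3) and reverses $X$. It therefore suffices to treat $X>0$. Sections 3.2–3.4 analyse the averaged equations, and Sec. 3.5 completes the proof.

### 3.2 Slow evolution at strong coupling

In the fast time $\zeta t$, Eq. (3) has the form $z'=F_d(z)+\epsilon G(z)$. Here $G$ collects the terms of (3) that contain neither $\zeta$ nor $\Delta$. The field $F_d$ conserves $N$ and $H$. On each plane $N=\text{const}$ it is Hamiltonian, with Hamiltonian proportional to $H$.

For $d=0$, and in the time $\tau=\Gamma\zeta t$, the fast motion is

$$\frac{ds}{d\tau}=g\sin\delta,\qquad\frac{d\delta}{d\tau}=g_s\cos\delta .\tag{6}$$

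On $0<s<1$, $|\delta|<\pi/2$, its orbits are the level sets of

$$r=u(s)+v(\delta),\qquad u=\ln\frac{g(p)}{g(s)},\qquad v=-\ln\cos\delta .$$

They are closed curves around the centre $(p,0)$, where $r=0$. Let $T(r)$ be the period, $\bar Q(r)$ the time average of $Q$, and

$$J(r)=\oint P\,d\tau .$$

The field $G$ changes $r$ at the rate $-NP/(pq)$. Integrating the effect of $G$ over one fast period gives the averaged equations

$$r'=-\frac{N}{pq\,\Gamma}\,J(r),\qquad N'=\frac{2N\,T(r)}{\Gamma}\bigl(1-N\bar Q(r)\bigr).\tag{7}$$

The direction in which $r$ moves depends only on the sign of $J$. This sign is not evident, because $P<0$ for $q<s<p$. We obtain it from an exact identity. Set

$$\rho=1-5pq=\frac{m^2-3mn+n^2}{(m+n)^2},\qquad \kappa=\frac4\lambda,$$

$$B(\delta)=\cos^\kappa\delta\int_0^\delta\frac{d\phi}{\cos^\kappa\phi},\qquad\Omega(\delta)=B\tan\delta .$$

Then $\Omega>0$ for $\delta\ne0$, and $B_\delta=1-\kappa\Omega$. Since $g\cos\delta$ is constant along (6),

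$$\frac d{d\tau}\,\frac{fB}{g\cos\delta}=f_s\Omega+\lambda P(1-\kappa\Omega)=\lambda P+(f_s-4P)\,\Omega .$$

Expanding the polynomials gives $f_s-4P=\rho-(s-p)^2$. Integration over a period yields

$$\lambda J(r)=\oint\bigl[(s-p)^2-\rho\bigr]\,\Omega\,d\tau .\tag{8}$$

Near the centre $\Omega\sim\delta^2$, and the time average of $\delta^2$ is $r+o(r)$. Therefore

$$J(r)=-\frac{\rho\,T(0)}{\lambda}\,r+o(r).\tag{9}$$

The number $\rho$ is negative for $m/n<\varphi^2$ and positive for $m/n>\varphi^2$. It never vanishes, because $\varphi^2$ is irrational.

### 3.3 Case (i): $m/n<\varphi^2$

Here (8) shows that $J(r)>0$ for all $r>0$. Every solution of (7) tends to $r=0$, $N=1/Q(p)$, and this equilibrium is hyperbolic by (9). The values $s=p$, $N=1/Q(p)$ give the amplitudes in (5).

### 3.4 Case (ii): $m/n>\varphi^2$

We show that $J$ has exactly one positive zero $r_*$, and that $J'(r_*)>0$. The argument pairs points on the same level of $u$, as in [12], and uses the sign-change property of log-concave kernels [13].

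By (9), $J<0$ for small $r>0$. For large $r$, write

$$J=2\int \frac{P\,ds}{\sqrt{g^2-g(p)^2e^{-2r}}},$$

where the integral runs between the turning points. The negative contribution, from $q<s<p$, stays bounded. The positive contribution diverges as $r\to\infty$, since $\int_0 ds/g=\infty$ for $m\ge2$. So a zero exists.

For $u>0$, let $s_-<p<s_+$ be the two points with $u(s_\pm)=u$. Define

$$e_\pm=|s_\pm-p|,\qquad \mu_\pm=\Bigl|\frac{ds_\pm}{du}\Bigr|,\qquad \mu=\mu_++\mu_-,\qquad M=\frac{\mu_+e_+^2+\mu_-e_-^2}{\mu}.$$

Let $K(v)$ be the value of $B$ at $\delta=\arccos e^{-v}$. Since $\Omega\,d\tau=B\,ds/(g\cos\delta)$, Eq. (8) becomes

$$\frac\lambda2\,g(p)e^{-r}J(r)=\int_0^r[M(u)-\rho]\,\mu(u)\,K(r-u)\,du=:I(r).\tag{10}$$

*The function $M$ is strictly increasing.* We have

$$u(p\pm e)=\lambda\int_0^e\frac{t\,dt}{pq\mp(p-q)t-t^2}.$$

As $p>q$, this implies $e_->e_+$. Differentiating $ds/du=s(1-s)/[\lambda(s-p)]$ gives

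$$\frac{d\ln\mu_\pm}{du}=-\frac1\lambda\Bigl(1+\frac{pq}{e_\pm^2}\Bigr).$$

Hence $\mu_-/\mu_+$ increases. Thus $M$ is a mean of two increasing functions whose weight shifts towards the larger one.

*The function $K'/K$ is strictly decreasing.* From $B_\delta=1-\kappa\Omega$ we get $K'/K=1/\Omega-\kappa$. Substituting $\tan\phi=t\tan\delta$ in the definition of $B$ gives

$$\Omega=\sin^2\delta\int_0^1\bigl[1-(1-t^2)\sin^2\delta\bigr]^{\kappa/2-1}dt .$$

In the present case $m+n\ge4$, so $\kappa\le2$. Therefore $\Omega$ increases strictly on $(0,\pi/2)$.

Now suppose that $I(r)=0$ with $r>0$. Then $M-\rho$ changes from negative to positive at some $u_0\in(0,r)$. Since $K(v)\sim\sqrt{2v}$ at zero, we may differentiate (10) under the integral. Subtracting a multiple of $I(r)=0$ gives

$$I'(r)=\int_0^r[M(u)-\rho]\,\mu(u)K(r-u)\Bigl[\frac{K'}K(r-u)-\frac{K'}K(r-u_0)\Bigr]du>0,$$

because both brackets have the sign of $u-u_0$. Every positive zero is thus a simple upward crossing, so there is only one.

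It follows that every solution of (7) with $r>0$ tends to the hyperbolic sink $r=r_*$, $N=1/\bar Q(r_*)$. The equilibrium on $r=0$ attracts in $N$ and repels in $r$.

### 3.5 Passage to finite coupling

We use the persistence theorem for normally hyperbolic sets [14] in the following form. Let a $C^1$ diffeomorphism have a hyperbolic fixed point or a normally attracting invariant circle. This set has a neighbourhood $\mathcal U$ such that every sufficiently $C^1$-close map has a nearby invariant set of the same type. The new set is the maximal invariant set in $\mathcal U$. The points whose forward orbits stay in $\mathcal U$ lie on its stable manifold.

**Solutions away from $X=0$.** Take any large $r_1$, with $r_1>r_*$ in Case (ii), and let

$$\mathcal K=\{1/R\le N\le R,\ r\le r_1\}.$$

On each plane $N=\text{const}$, the only critical point of $X$ in $X>0$ is a nondegenerate maximum. For small $d$, all orbits of $F_d$ near $\mathcal K$ are therefore closed, apart from a curve of centres. Their period $T_d(z)$ is smooth in $(z,d)$. This is also true at the centres, since in Morse coordinates for $H$ the field $F_d$ is a smooth nonvanishing multiple of the rotation field.

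The flow $\Phi_d^t$ of $T_dF_d$ has period one. By variation of constants, the time-one map of $T_d(F_d+\epsilon G)$ is

$$\Pi=\mathrm{id}+\epsilon\bar G_d+O(\epsilon^2)\quad\text{in }C^2,\qquad \bar G_d=\int_0^1(\Phi_d^t)^*(T_dG)\,dt .$$

Also $\bar G_d=\bar G_0+O(d)$ in $C^2$. Thus $\Pi$ is a consistent Euler step for $\bar G_0$. By the discrete Gronwall inequality, $\Pi^{\lfloor1/\epsilon\rfloor}$ converges in $C^1(\mathcal K)$ to the time-one map $\Psi$ of $\bar G_0$ as $\epsilon,d\to0$.

The field $\bar G_0$ commutes with the circle action $\Phi_0^t$ and acts on $(r,N)$ by (7). In particular, $\Psi$ maps $\mathcal K$ into its interior. At the equilibrium on $r=0$, the eigenvalue of $\bar G_0$ along $N$ is negative. By (9), the other two have real part with the sign of $\rho$.

In Case (i), this equilibrium is a sink of $\Psi$ that attracts $\mathcal K$ uniformly. A fixed number of iterations brings $\mathcal K$ into any given neighbourhood of it, and the same holds for nearby maps. The perturbed sink therefore attracts all of $\mathcal K$.

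In Case (ii), $\Psi$ has a saddle with one stable direction and a normally attracting circle at $r=r_*$. Fix a small $r_0>0$. As before, the perturbed circle attracts $\mathcal K\cap\{r\ge r_0\}$. An orbit that stays in $r<r_0$ is driven by the $N$ equation into the neighbourhood $\mathcal U$ of the saddle and remains there. It therefore lies on the stable manifold of the perturbed saddle.

The flow commutes with $\Pi$, so local uniqueness makes the perturbed sets invariant under the flow. The fixed point is an equilibrium $S_+$. The circle is a periodic orbit $\mathcal T_+$, because the vector field does not vanish near it. Between iterates, solutions stay near $\mathcal K$ and hence in $X>0$. This proves Theorem 1 for initial data in $\mathcal K$.

**Escape from the neighbourhood of $X=0$.** Averaging is not uniform there, so we construct a Lyapunov function. We first need a smooth $\chi$, compactly supported in $(0,1)$, such that

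$$P+g\chi_s>0\quad\text{on }[0,1].$$

Take a smooth $\phi_1\ge0$, compactly supported in $(0,1)$ and equal to 1 on $[q,p]$. Since $\int_0ds/g=\infty$, there is a smooth $\phi_2$, compactly supported in $(0,q)$, with $0\le\phi_2\le P/2$ there and $\int\phi_2/g=\int\phi_1/g$. Then $\chi=\int_0^s(\phi_1-\phi_2)/g$ has the required properties.

On $H>0$, define

$$V=\ln H-\lambda\ln N+\epsilon\,\frac{N\chi(s)\sin\delta}{pq\,\Gamma}.$$

Direct substitution gives $\sigma-\lambda\dot N/N=NP/(pq)$. From (3) and (4),

$$\dot V=\frac N{pq}\bigl(P+g\chi_s\sin^2\delta+g_s\chi\cos^2\delta\bigr)+\frac{da(\sigma-2+2a)}H+O(\epsilon+|d|).$$

On the support of $\chi$ we have $\cos\delta=O(H+|d|)$. Hence there are $H_0,c_0>0$ such that, for small $\epsilon$ and $d$,

$$\dot V\ge c_0+\frac{da(\sigma-2+2a)}H\qquad(0<H\le H_0,\ \ 1/R\le N\le R).\tag{11}$$

Choose $C_1>R$ so that $\dot V\ge c_0/2$ when $C_1|d|<H\le H_0$. The difference $V-\ln H$ is uniformly bounded. If the constant $C$ in Theorem 1 is large enough, a solution starting with $X>C|\Delta|/\zeta$ therefore cannot fall to $H=C_1|d|$ before it has $H\ge H_0$. It reaches that region in finite time, with $X>0$ throughout.

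For small $d$, the set $\{H\ge H_0,\ 1/R\le N\le R\}$ lies in a fixed $\mathcal K$. This completes the proof of Theorem 1. ∎

### 3.6 Sharpness

**In Case (ii) no stationary state is stable, for fixed $\Delta$ and large $\zeta$.** Take a convergent sequence of stationary states with $\zeta\to\infty$. They satisfy $NQ=1$, $Y\to0$ and $X(n^2a-m^2b)\to0$. If the limit has $ab>0$, it is given by (5). By local uniqueness the states are then $S_\pm$, which are unstable.

Otherwise suppose that $a\to0$, so that $b\to1$. The case $b\to0$ is symmetric. With $A=\zeta a^{m/2-1}b^{n/2}$,

$$
\begin{aligned}
(\ln a)^{\boldsymbol\cdot}&=2(1-a)+2mA\sin\delta,\\
\dot\delta&=-\Delta+(m^2-n^2a/b)A\cos\delta,\\
(\ln b)^{\boldsymbol\cdot}&=2(1-b)-2n(a/b)A\sin\delta .
\end{aligned}
$$

At equilibrium $mA\sin\delta\to-1$, and $A\cos\delta$ is bounded. The Jacobian in $(\ln a,\delta,\ln b)$ is therefore bounded, and its last row tends to $(0,0,-2)$. The trace of its upper $2\times2$ block is $-2mA\sin\delta+o(1)$, which tends to 2. These states are unstable as well.

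**A coupling of order $|\Delta|$ is necessary.** Let $\zeta/|\Delta|$ be small, and set

$$\tilde a=a-2m\zeta X/\Delta,\qquad \tilde b=b+2n\zeta X/\Delta .$$

The terms in $Y$ cancel in their derivatives. On $N<R$ we obtain $\dot{\tilde a}=2\tilde a(1-\tilde a)+O(\zeta/|\Delta|)$, and likewise for $\tilde b$. The open set

$$\{N<R,\ |\tilde a-1|<\tfrac12,\ |\tilde b-1|<\tfrac12\}$$

is thus forward invariant, and it contains the torus $a=b=1$. On this set $\dot\delta=-\Delta+O(\zeta)$, so the phase difference drifts without bound. The wedge $|\Delta|\le c\zeta$ in Theorem 1 therefore has the optimal order.

## 4 Case $n:m=1:2$

For the model of [4] we can also resolve the excluded layer.

**Theorem 2.** *Let $(n,m)=(1,2)$. For every $\omega_1,\omega_2$ there is a $\zeta^*$, depending only on $\Delta$, such that for $\zeta>\zeta^*$ Lebesgue-almost every solution of (1) converges to $S_+$ or $S_-$.*

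By (2) and (5), these states have $\dot\theta_1=-\omega_1\mp(2/\sqrt3+o(1))\zeta$. At strong coupling they rotate in opposite senses, and they are the bistable pair observed in [4].

The case $\Delta=0$ is contained in Theorem 1. By symmetry we fix $\Delta>0$, and constants may now depend on $\Delta$. We discard the invariant null set $\alpha=0$ and put

$$x=X/a,\qquad y=Y/a,\qquad E=\zeta H,\qquad \eta=\epsilon^{1/4}.$$

Then $x^2+y^2=b$, $N=a+2b$, $\sigma=3-N/2-3a/2$, and

$$
\begin{aligned}
\dot a&=2a(1-a+2\zeta y), & \dot y&=\zeta(4x^2-a)+(1-b)y-\Delta x,\\
\dot E&=\sigma E+\tfrac\Delta4a(1-b), & \dot N&=N(2-N)-a(3a-2N),\\
\dot Y&=\sigma Y-\Delta X-\zeta a(3a-2N). &&
\end{aligned}\tag{12}
$$

Call a solution *exceptional* if it converges to neither $S_+$ nor $S_-$. By Theorem 1 with $R=4$, such a solution eventually satisfies $|E|\le E_0$, where $E_0$ is independent of $\zeta$. Equation (12) also gives

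$$(N-\epsilon Y)^{\boldsymbol\cdot}=N(2-N)+O(\epsilon),$$

so eventually $|N-2|\le C_2\epsilon$. We consider only times after which both bounds hold.

### 4.1 Exceptional solutions with $E\ge-2\eta$

Since $1-b=a/2+O(\epsilon)$, the last term of (11) is at least $-O(\epsilon/\eta)$ when $E\ge\eta$. In that range $\dot V\ge c_0/2$, and $V=\ln E+\text{const}+O(\epsilon)$. A solution that reaches $E=3\eta$ would therefore go on to exceed $E_0$. So exceptional solutions have $E<3\eta$.

For the range $|E|\le3\eta$, let $\nu=1/10$ and

$$U=E+\frac{\epsilon\Delta}{24}Y+c_1\epsilon\,a^\nu y=E+O(\epsilon).$$

From (12),

$$\frac d{dt}\Bigl(E+\frac{\epsilon\Delta}{24}Y\Bigr)=\sigma E+\frac\Delta6a+O(\epsilon a),$$

$$\epsilon\frac d{dt}(a^\nu y)=a^\nu\bigl[4\nu y^2+4x^2-a+O(\epsilon)\bigr]\ge3\nu a^\nu-C_3a .$$

The last inequality uses $4\nu y^2+4x^2\ge4\nu b$. Moreover $|E|=O(\zeta a)$, so

$$|E|\le(3\eta)^{1-\nu}\,O\bigl((\zeta a)^\nu\bigr)=O(\epsilon^{1/8})\,a^\nu .$$

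Choosing $c_1=\Delta/(12C_3)$, we obtain $\dot U\ge c_1\nu a^\nu$ for small $\epsilon$.

An exceptional solution that has $E\ge-2\eta$ at some time thus stays in $|E|<3\eta$. Since $U$ is bounded, $\int^\infty a^\nu dt<\infty$. By uniform continuity $a\to0$, and then $b\to1$.

Modulo rotation, the limit $\alpha=0$, $|\beta|=1$ is a hyperbolic saddle, with eigenvalues $-2$ and $1\pm\sqrt{4\zeta^2-\Delta^2/4}$. The solutions converging to it form a null set.

### 4.2 Exceptional solutions with $E\le-2\eta$

All other exceptional solutions eventually keep $(E,N)$ in the rectangle

$$\mathcal R=\{-E_0\le E\le-2\eta,\ |N-2|\le C_2\epsilon\}.$$

We show that they form a null set, by proving that a return map expands the $E$ direction.

**The unperturbed motion.** Use the coordinates $z=(w,y,L)$, with $w=\ln a$ and $L=\ln(-H)$. Put $\xi=x-d=-e^{L-w}$ and $\ell=\ln\zeta$. In the fast time $\tau=\zeta t$, Eq. (12) reads $z'=Z_0+\epsilon Z_1$, where $Z_0$ is

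$$w'=4y,\qquad y'=4\xi^2-a,\qquad L'=0 .$$

We work in the region $3/2\le N\le5/2$, $-2E_0\le E\le-\eta$. There $Z_0$ and its derivatives of each order are bounded, while $Z_1$ and its derivatives are $O(1/\eta)$.

The field $Z_0$ conserves $L$ and $N_0=a+2\xi^2+2y^2=N+O(\epsilon)$. Its orbits are closed and satisfy

$$(a')^2=8a^2(N_0-a)-16H^2=8(a_1-a)(a-a_2)(a-a_3).$$

The roots are analytic in $(|H|,N_0)$, with $a_1=N_0+O(H^2)$ and $a_{2,3}=\pm\sqrt{2/N_0}\,|H|+O(H^2)$.

Let $T$ now denote the period of $Z_0$, and let $S=\oint a\,d\tau$. In terms of the complete elliptic integrals $\mathsf K,\mathsf E$ with parameter $(a_1-a_2)/(a_1-a_3)$,

$$T=\frac{\sqrt2\,\mathsf K}{\sqrt{a_1-a_3}},\qquad S=\frac{\sqrt2\,[a_3\mathsf K+(a_1-a_3)\mathsf E]}{\sqrt{a_1-a_3}} .$$

Their standard logarithmic expansions give

$$T=-\frac L{\sqrt{2N_0}}+O(1),\qquad S=\sqrt{2N_0}+O(|H|\ell),\tag{13}$$

with the same error bounds for first derivatives in $(L,N_0)$. In particular, $T$ is comparable to $\ell$.

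Along $Z_0$ we have $(ay)'=-a(3a-2N_0)$. Consequently, with $b=(N_0-a)/2$,

$$\oint a(3a-2N_0)\,d\tau=0,\qquad\oint a(1-b)\,d\tau=(1-N_0/6)S .\tag{14}$$

**Control of the perturbation.** The norm $|Z_0|$ is bounded below. Indeed, if $y$ is small then $a+2\xi^2\ge1$, while $a|\xi|=|H|$ is small, so $|4\xi^2-a|$ is not small. The gradient of $N_0$ in $(w,y)$ is perpendicular to $Z_0$ and has the same length.

Decompose a solution of the variational equation of $Z_0$ into parts parallel and perpendicular to $Z_0$. The perpendicular part stays bounded, because the variations of $L$ and $N_0$ are constant. Since $Z_0$ itself solves the variational equation, the coefficient of the parallel part changes at a rate bounded by a constant times the perpendicular part.

The flow $\Phi^\tau$ of $Z_0$ therefore satisfies $\|D\Phi^\tau\|=O(1+|\tau|)$. By variation of constants, its derivatives up to third order are $O(\ell^k)$ for $|\tau|=O(\ell)$. Here $k$ is a fixed exponent, which may increase from line to line.

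For a solution $z(\tau)$ of the full system, $\tilde z=\Phi^{-\tau}z(\tau)$ obeys

$$\tilde z'=\epsilon\,(\Phi^\tau)^*Z_1(\tilde z).$$

The right-hand side is $O(\epsilon\eta^{-1}\ell^k)$ in $C^1$. For times $O(\ell)$, the full flow thus differs from $\Phi^\tau$ by $O(\epsilon\eta^{-1}\ell^k)$ in $C^1$.

The section $\{y=0,\ a>1\}$ is uniformly transverse, since $y'=-2+o(1)$ on it when $(E,N)\in\mathcal R$. So the return time differs from $T$ by an error of the same form. Every solution that stays in $\mathcal R$ crosses this section repeatedly.

**The return map.** Use $(E,N)$ as coordinates on the section. Integrating the $E$ and $N$ equations of (12) over one return, and using (14), gives

$$
\begin{aligned}
E^+&=E+\epsilon\Bigl\{\bigl[(3-\tfrac N2)T-\tfrac32S\bigr]E+\tfrac\Delta4(1-\tfrac N6)S\Bigr\}+o(\epsilon),\\
N^+&=N+\epsilon N(2-N)T+o(\epsilon).
\end{aligned}
$$

The remainders are $O(\epsilon^2\eta^{-1}\ell^k)$ in $C^1$ with respect to $(L,N)$. Since $\partial_E=E^{-1}\partial_L$, they are $O(\epsilon^{3/2}\ell^k)=o(\epsilon)$ in $C^1$ with respect to $(E,N)$.

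By (13), uniformly on $\mathcal R$,

$$\frac{\partial(E^+,N^+)}{\partial(E,N)}=\mathrm{Id}+\epsilon\begin{pmatrix}2T+O(1)&O(\ell)\\ o(1)&-2T+o(1)\end{pmatrix}.\tag{15}$$

Take two points of $\mathcal R$ whose differences satisfy $|N_1-N_2|\le c_2|E_1-E_2|$, where $c_2$ is a small fixed constant. Integrating (15) along the segment between them gives, for some $c_3>0$,

$$|E_1^+-E_2^+|\ge(1+c_3\epsilon\ell)\,|E_1-E_2|,$$

$$|N_1^+-N_2^+|\le|N_1-N_2|+o(\epsilon)|E_1-E_2|\le c_2|E_1^+-E_2^+| .$$

The cone condition is preserved and the separation grows geometrically. Hence two distinct points with the same $N$ cannot both remain in $\mathcal R$ under all iterates.

The closed set of points that do remain meets each line $N=\text{const}$ at most once. By Fubini's theorem it has zero area. Its saturation under the flow and the rotational symmetry is a null set in $\mathbb C^2$. Together with Sec. 4.1, this proves Theorem 2. ∎

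## 5 Conclusion

A strong resonant coupling imposes its own frequency ratio on two Stuart-Landau oscillators, for every ratio $n:m$ with $m>n$ and arbitrary natural frequencies. For the quadratic coupling of [4], almost every initial condition reaches one of two 1:2 periodic orbits. For a general ratio, the identity (8) determines the outcome. The locked amplitudes are constant when $m/n<(3+\sqrt5)/2$ and periodically modulated when $m/n>(3+\sqrt5)/2$.

Two questions remain open. We have not computed numerical values for the coupling thresholds. Also, for ratios other than 1:2 and nonzero detuning, we have shown that the undecided initial conditions lie in a layer of vanishing measure, but not that they form a null set.

## References

1. A. Pikovsky, M. Rosenblum, J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences* (Cambridge University Press, 2001).
2. Y. Park, *n:m phase-locking of coupled oscillators with nonlinearities in coupling strength and heterogeneity*, arXiv:2409.14566.
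3. D. G. Aronson, G. B. Ermentrout, N. Kopell, Physica D **41**, 403 (1990).
4. N. Thomas, S. Karthiga, M. Senthilvelan, *High-order synchronization in a system of nonlinearly coupled Stuart-Landau oscillators*, arXiv:2111.14444.
5. N. Thomas, M. Senthilvelan, Phys. Rev. A **106**, 012422 (2022).
6. N. Thomas, M. Senthilvelan, *Second harmonic phase locking and synchronization blockade in quadratically coupled driven quantum van der Pol oscillators*, arXiv:2608.29185.
7. D. Armbruster, J. Guckenheimer, P. Holmes, Physica D **29**, 257 (1988).
8. J. Porter, E. Knobloch, Physica D **201**, 318 (2005).
9. E. Knobloch, M. R. E. Proctor, Proc. R. Soc. Lond. A **415**, 61 (1988).
10. V. G. LeBlanc, W. F. Langford, Arch. Ration. Mech. Anal. **136**, 305 (1996).
11. H. Broer, H. Hanßmann, F. Wagener, *Normal-normal resonances in a double Hopf bifurcation*, arXiv:2001.08916.
12. M. Grau, F. Mañosas, J. Villadelprat, *A Chebyshev criterion for Abelian integrals*, arXiv:0805.1140.
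13. S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).
14. M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics **583** (Springer, 1977).
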